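\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Large hyperfocused arcs with an application to internal nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At least $k-1$ points off a $k$-arc are needed to block all of its secants. When $k-1$ points suffice the arc is called generalized hyperfocused, and when they can be taken on a line it is called hyperfocused.

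For $q$ even, we prove that a generalized hyperfocused $k$-arc in $\PG(2,q)$ with $3q/8<k<q$ has exactly $q/2$ points and is represented by a coset of an additive subgroup of $\F_q^3$. In the hyperfocused case it is a translation arc. The constant $3/8$ is best possible for $q=16$ and $q=32$. We also show that for every size $k<q$ the binary word of $k-1$ is the least of its cyclic shifts, which leaves only $O(q/\log q)$ possible sizes.

As an application we determine the case of equality in a 1982 theorem of Bichara and Korchm\'aros, by which a set of $q+2$ points that is not a hyperoval has at most $q/2$ internal nuclei. If such a set has at least $q/2-\sqrt q/4$ internal nuclei, then it consists of a translation arc of size $q/2$ and the directions which that arc does not determine.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q=2^h$ with $h\geq2$, and $\PG(2,q)$ is the projective plane over $\F_q$. A \emph{$k$-arc} is a set of $k\ge 2$ points, no three of them collinear, and a \emph{secant} is a line through two of its points. An arc has at most $q+2$ points, and one with $q+2$ points is a \emph{hyperoval}.

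Arcs whose secants meet a fixed line in as few points as possible arise in several settings. They appear in the secret sharing schemes of Simmons \cite{Simmons}, as the hyperfocused arcs of Cherowitzo and Holder \cite{CH}, and as the hyperovals in Desarguesian nets of Drake and Keating \cite{DK}. Giulietti and Montanucci \cite{GM} dropped the requirement that the blocking points be collinear, which gives the generalized hyperfocused arcs (see Definition~\ref{def:gha}).

The basic problem is to determine which sizes occur, and which arcs have those sizes. The standard examples come from additive groups and from cyclic groups of order dividing $q\pm1$ \cite{CH,DK,GM}. Small arcs have been classified: generalized hyperfocused arcs with at most $10$ points in \cite{GM}, and hyperfocused $12$-arcs in \cite{DHW}. The plane of order $32$ was searched by computer in \cite{FPP}. For large arcs, the theorem of Bichara and Korchm\'aros recalled below shows that a hyperfocused arc with fewer than $q$ points has at most $q/2$. To our knowledge the arcs attaining this bound had not been characterized, no interval of sizes of length proportional to $q$ below it had been excluded, and the bound itself was not known for generalized hyperfocused arcs.

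Our main result, Theorem~\ref{thm:main}, settles the problem for all sizes between $3q/8$ and $q$:
\begin{center}
\begin{minipage}{0.9\textwidth}
\itshape A generalized hyperfocused $k$-arc in $\PG(2,q)$ with $3q/8<k<q$ has $k=q/2$ and is represented by a coset of an additive subgroup of $\F_q^3$. If it is hyperfocused, then it is a translation arc.
\end{minipage}
\end{center}

A point $P$ of a set $\cS$ of $q+2$ points is an \emph{internal nucleus} if each line through $P$ contains exactly one further point of $\cS$. Bichara and Korchm\'aros \cite{BK} proved that $\cS$ is a hyperoval as soon as it has more than $q/2$ internal nuclei, and that the value $q/2$ occurs. Theorem~\ref{thm:nuclei} describes the extremal sets and shows that the values just below $q/2$ do not occur:
\begin{center}
\begin{minipage}{0.9\textwidth}
\itshape A set of $q+2$ points with at least $q/2-\sqrt q/4$ internal nuclei is either a hyperoval, or a translation arc of size $q/2$ together with the points at infinity lying on none of its secants.
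\end{minipage}
\end{center}

We do not determine the complete list of sizes. At or below $3q/8$ we obtain only a necessary condition.

The proofs use polynomials. Propositions~\ref{prop:normal} and~\ref{prop:criterion} begin with versions of Segre's lemma of tangents \cite{Segre}; arguments of that kind are applied to internal nuclei in \cite{BK} and to generalized hyperfocused arcs in \cite{BMM}. We then work with a R\'edei polynomial \cite{Redei} and divide a power of the variable by it, as is customary in problems on directions. The main additional step is to find differential identities at the directions not determined by the arc, and to transport them to a direction which is determined, where they force the quotient to be constant.

\subsection{Overview of Results}
The following questions indicate what is proved and where.

\medskip
$\bullet$ Which sizes are possible?
\medskip

If $k<q$, then the $h$-digit binary word of $k-1$ is the least of its cyclic shifts (Theorem~\ref{thm:shift}). Hence $k\le q/2$, at most $q/h+\sqrt q$ sizes below $q$ occur, and none lies strictly between $q/4$ and $(q+2)/3$ (Corollary~\ref{cor:sizes}).

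\medskip
$\bullet$ What are the arcs with $3q/8<k<q$?
\medskip

They are exactly the additive arcs of size $q/2$ (Theorem~\ref{thm:main}). For $q\geq16$ these include arcs which are not hyperfocused (Example~\ref{ex:additive}).

\medskip
$\bullet$ Can the constant $3/8$ be lowered?
\medskip

Not for all $q$ at once, since there are hyperfocused arcs with exactly $3q/8$ points when $q=16$ and $q=32$. For large $q$ it cannot be replaced by $1/3$ (Example~\ref{ex:polygon}). The range between these constants is the subject of Question~\ref{q:range}.

\medskip
$\bullet$ Why do many internal nuclei produce a hyperfocused arc?
\medskip

If a set of $q+2$ points has $q/2-s>0$ internal nuclei, with $s\geq0$, then its other points span at most $4s^2+2s+1$ lines (Proposition~\ref{prop:fewlines}). For small $s$ those points must therefore be collinear.

\section{Generalized hyperfocused arcs}

We use the same letter for a point and for a chosen vector representing it. To $P=(p_0,p_1,p_2)\in\F_q^3$ we attach the linear form
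$$L_P=p_0X_0+p_1X_1+p_2X_2\in\F_q[X]=\F_q[X_0,X_1,X_2].$$
A nonzero $x\in\F_q^3$ represents the line consisting of the points $P$ with $L_P(x)=0$. We will use the standard fact that a polynomial of degree less than $q$ which vanishes on $\F_q^3$ is zero.

\subsection{The polynomial attached to an arc}

Let $\cK$ be a $k$-arc and let $\cB$ be a set of points, disjoint from $\cK$, which meets every secant. The $k-1$ secants through a point of $\cK$ have no other point in common pairwise, so $|\cB|\geq k-1$.

\begin{definition}\label{def:gha}
The arc $\cK$ is \emph{generalized hyperfocused} if there is such a set $\cB$ with $|\cB|=k-1$. It is \emph{hyperfocused} if, in addition, $\cB$ can be chosen on a line disjoint from $\cK$.

A $k$-arc is \emph{additive} if its points are represented by the vectors of a coset of an additive subgroup $G\subset\F_q^3$ of order $k$. It is a \emph{translation arc} with respect to a line $\ell$ if it is a coset of a group of translations of the affine plane $\PG(2,q)\setminus\ell$.
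\end{definition}

An additive arc is generalized hyperfocused: the secant $PP'$ contains the point $P+P'$, which is not on the arc and is represented by one of the $k-1$ nonzero elements of $G$. In the same way a translation arc is hyperfocused.

\begin{example}\label{ex:additive}
For a nonzero additive subgroup $H\subseteq\F_q$, the points $(t,t^2,1)$ with $t\in H$ form a translation arc. So every size $2,4,\ldots,q$ occurs.

Next consider the points $(t,t^2,t^4)$ with $t\in\F_q^*$. By the formula for the Moore determinant, three distinct such points are collinear exactly when their parameters sum to $0$. Hence those for which $t$ has absolute trace $1$ form an additive arc of size $q/2$. For $q\geq16$ this arc is not hyperfocused. Indeed, by Theorem~\ref{thm:main} it would be a translation arc, and Remark~\ref{rem:cubic} shows that it is not.
\qed\end{example}

\begin{example}[{\cite{CH,DK}}]\label{ex:polygon}
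Let $n\geq3$ divide $q-1$ or $q+1$, and let $\mu_n$ be the group of $n$th roots of unity. In the first case take the origin and the points $(\zeta,\zeta^{-1})$, $\zeta\in\mu_n$, in the affine plane $\F_q^2$, and label directions by slopes. In the second case take $\{0\}\cup\mu_n$ in the affine plane $\F_{q^2}$, and label the direction of $z$ by $z^{q-1}$.

In both cases the secant through the points indexed by $\zeta$ and $\eta$ has label $(\zeta\eta)^{-1}$, and the secant joining $\zeta$ to the origin has label $\zeta^{-2}$. As $n$ is odd, each element of $\mu_n$ occurs exactly once at each point. We get a hyperfocused $(n+1)$-arc. In particular, for $q\geq 8$ the size $(q+2)/3$ occurs when $h$ is even and $(q+4)/3$ occurs when $h$ is odd. For $q=16$ and $q=32$ this size is $3q/8$.
\qed\end{example}

For the rest of this section $\cK=\{P_1,\ldots,P_k\}$ is a generalized hyperfocused arc with blocking set $\cB$ of size $k-1$, and $L_i=L_{P_i}$. A prime denotes the derivative with respect to a new variable $T$.

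\begin{proposition}\label{prop:normal}
The secants through any point of $\cB$ partition $\cK$ into pairs, so $k$ is even. Moreover, the vectors $P_i$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] For $i\neq j$, the vector $P_i+P_j$ represents the unique point of $\cB$ on the secant $P_iP_j$.
\item[(b)] The polynomial $R=\prod_{i=1}^k(T+L_i)\in\F_q[X][T]$ satisfies $R'=D$, where $D$ is a nonzero constant multiple of $\prod_{b\in\cB}L_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $i$. Since $|\cB|=k-1$, each secant through $P_i$ contains exactly one point of $\cB$, and each point of $\cB$ lies on exactly one of these secants. This gives the first assertion.

If $b\in\cB$ lies on $P_iP_j$, then $L_b$ is a nonzero multiple of $L_j$ modulo $L_i$. So there is a $c_i\in\F_q^*$ with $\prod_bL_b\equiv c_i\prod_{j\neq i}L_j\pmod{L_i}$. It follows that
$$\prod_{b\in\cB}L_b=\sum_{i=1}^kc_i\prod_{j\neq i}L_j,$$
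because the difference of the two sides is a form of degree $k-1$ divisible by $L_1,\ldots,L_k$. Replace each $P_i$ by $c_i^{-1}P_i$. Then $D=\sum_i\prod_{j\neq i}L_j$ is a nonzero constant multiple of $\prod_bL_b$.

(a) Let $x$ represent the secant $P_iP_j$ and let $b$ be the point of $\cB$ on it. We can write
$$D=L_bE=(L_i+L_j)E_1+L_iL_jE_2,\qquad E_1=\prod_{l\neq i,j}L_l.$$
Here $E(x)\neq0$ since $b$ is unique, and $E_1(x)\neq0$ since $\cK$ is an arc. Taking gradients at $x$ gives $E(x)\,b=E_1(x)(P_i+P_j)$.

(b) Let $b\in\cB$. By (a), the forms $L_i$ become equal in pairs modulo $L_b$. So $R$ is a square modulo $L_b$, and $L_b$ divides $R'$. Thus $D$ divides $R'$. But $R'$ is homogeneous of degree $k-1$ in $T,X_0,X_1,X_2$, and its value at $T=0$ is $D$. Hence $R'=D$.
\end{proof}

From now on the vectors $P_i$, and the polynomials $R$ and $D$, are as in Proposition~\ref{prop:normal}.

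\subsection{Binary expansions and the possible sizes}

For $1\le j\le q-2$, the \emph{cyclic shifts} of $j$ are the residues of $2^tj$ modulo $q-1$, taken in $\{1,\ldots,q-2\}$. They are obtained by rotating the $h$-digit binary word of $j$.

Polynomials with constant derivative correspond to sets with many vanishing power sums, the Vandermonde sets of G\'acs and Weiner \cite{GW}. The next proof combines this with the cyclotomic coset argument familiar from BCH codes \cite[Chapter~9]{MS}.

\begin{theorem}\label{thm:shift}
If $\PG(2,q)$ contains a generalized hyperfocused $k$-arc with $k<q$, then $k-1$ is the least of its cyclic shifts.
\end{theorem}

\begin{proof}
Put $\sigma_j=\sum_iL_i^j$. Expanding in powers of $T^{-1}$, we have
$$\sum_{j\geq0}\sigma_jT^{-j-1}=\sum_i\frac1{T+L_i}=\frac{R'}{R}=\frac DR.$$
Since $R$ is monic of degree $k$ in $T$, this gives $\sigma_j=0$ for $j<k-1$ and $\sigma_{k-1}=D\neq0$.

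Let $j$ be a cyclic shift of $k-1$, say $j\equiv2^t(k-1)\pmod{q-1}$. Then $\sigma_j(x)=D(x)^{2^t}$ for every $x\in\F_q^3$. As $\deg D<q$, the form $D$ does not vanish on all of $\F_q^3$. So $\sigma_j\neq0$, and hence $j\geq k-1$.
\end{proof}

\begin{corollary}\label{cor:sizes}
Consider the sizes $k<q$ of generalized hyperfocused arcs in $\PG(2,q)$.
\begin{enumerate}
\item[(a)] Each satisfies $k\le q/2$.
\item[(b)] For $2\le t\le h$, none satisfies $\dfrac q{2^t}<k<\dfrac{q-1}{2^t-1}+1$.
\item[(c)] There are at most $q/h+\sqrt q$ of them.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The word of $k-1$ contains a zero. Rotating this zero into the leading position gives a number which is at most $q/2-1$.

(b) For such a $k$, the number $j=2^t(k-1)-(q-1)$ would be a cyclic shift of $k-1$ with $1\le j<k-1$.

(c) A nontrivial rotation fixes at most $2^{h/2}$ binary words of length $h$. By Burnside's lemma the rotations have at most $q/h+\sqrt q$ orbits.
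\end{proof}

\begin{remark}
When $t\geq2$ is a proper divisor of $h$, both endpoints of the interval in (b) occur, by Examples~\ref{ex:additive} and~\ref{ex:polygon}. For $q=32$, Theorem~\ref{thm:shift} leaves only $k=2,4,6,8,12,16$. In particular, the absence of hyperfocused $14$-arcs, found by computer in \cite{FPP}, holds for generalized hyperfocused arcs as well.
\qed\end{remark}

\subsection{Arcs with more than $3q/8$ points}

\begin{theorem}\label{thm:main}
Let $\cK$ be a generalized hyperfocused $k$-arc in $\PG(2,q)$ with $3q/8<k<q$. Then $k=q/2$ and $\cK$ is additive. If its blocking set $\cB$ lies on a line $\ell$ disjoint from $\cK$, then $\cK$ is a translation arc with respect to $\ell$.
\end{theorem}

The proof follows Proposition~\ref{prop:szero}. If $q=4$, then $k=2$ and there is nothing to prove, so we assume $q\geq8$ and keep the hypotheses of the theorem. Put $s=q/2-k$. By Corollary~\ref{cor:sizes}(a) and the assumption $k>3q/8$,
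\begin{equation}\label{eq:range}
0\le 3s<k.
\end{equation}
Since $R$ is monic in $T$, we can divide with remainder in $\F_q[X][T]$:
\begin{equation}\label{eq:division}
T^{q/2}=RC+\Gamma,\qquad \deg_T\Gamma<k.
\end{equation}
Here $C$ is monic of degree $s$ in $T$. As polynomials in $T,X_0,X_1,X_2$, the quotient $C$ and the remainder $\Gamma$ are homogeneous of degrees $s$ and $q/2$.

We write $f^{[j]}$ for the $j$th Hasse derivative in $T$, defined by $f(T+Z)=\sum_jf^{[j]}(T)Z^j$. In characteristic $2$ we have
\begin{equation}\label{eq:hasse}
(fg)^{[2]}=f^{[2]}g+f'g'+fg^{[2]},\qquad (f^2)^{[2j]}=(f^{[j]})^2,\qquad (f')'=0.
\end{equation}
For $x\in\F_q^3$, a subscript $x$ denotes the specialization $X=x$, so that $R_x,C_x,\Gamma_x\in\F_q[T]$. We call $x$ \emph{free} if $D(x)\neq0$, that is, if $x$ represents a line missing $\cB$.

\begin{lemma}\label{lem:lift}
A form $f\in\F_q[X]$ of degree at most $q/2$ which vanishes at every free $x$ is zero.
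\end{lemma}

\begin{proof}
The product $Df$ vanishes on $\F_q^3$ and has degree at most $k-1+q/2<q$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $x$ be free and put $\delta=D(x)$. Then
$$R_x=\delta(\Gamma_x^2+T),\qquad R_x^{[2]}=\delta^3C_x^2,\qquad R_x^{[4]}=\delta^7C_x^6.$$
\end{lemma}

\begin{proof}
The roots $L_i(x)$ of $R_x$ lie in $\F_q$, and they are distinct because $R_x'=\delta\neq0$. Hence $R_x$ divides
$$T^q+T=R_x^2C_x^2+\Gamma_x^2+T.$$
So the polynomial $\Gamma_x^2+T+\delta^{-1}R_x$ vanishes at the $k$ roots of $R_x$. Its derivative is $1+1=0$, so all of these are multiple roots. Its degree is less than $2k$, so it is zero. This is the first identity.

Since $q\geq8$, the first and second Hasse derivatives of $T^{q/2}$ vanish. Differentiating \eqref{eq:division} gives
$$\Gamma_x'=\delta C_x+R_xC_x'.$$
Both $\Gamma_x'$ and $C_x$ have degree less than $k=\deg R_x$. Thus $C_x'=0$ and $\Gamma_x'=\delta C_x$. By the first identity and \eqref{eq:hasse}, $R_x^{[2]}=\delta(\Gamma_x')^2=\delta^3C_x^2$.

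The second Hasse derivative of \eqref{eq:division} now reads
$$\Gamma_x^{[2]}=\delta^3C_x^3+R_xC_x^{[2]}.$$
By \eqref{eq:range}, $C_x^3$ has degree less than $k$, as does $\Gamma_x^{[2]}$. Thus $C_x^{[2]}=0$ and $\Gamma_x^{[2]}=\delta^3C_x^3$. Therefore $R_x^{[4]}=\delta(\Gamma_x^{[2]})^2=\delta^7C_x^6$.
\end{proof}

The powers of $D$ in Lemma~\ref{lem:free} have too large a degree for Lemma~\ref{lem:lift} to apply. However, since $C$ is monic, they can be replaced by coefficients of $R$.

\begin{proposition}\label{prop:global}
We have $\deg_T\Gamma\le k/2$, and there are forms $u,v\in\F_q[X]$ with
$$R^{[2]}=uC^2,\qquad R^{[4]}=vC^6.$$
\end{proposition}

\begin{proof}
For free $x$, the first identity of Lemma~\ref{lem:free} gives $\deg\Gamma_x\le k/2$. So for $j>k/2$ the coefficient of $T^j$ in $\Gamma$ vanishes at every free $x$. It is zero by Lemma~\ref{lem:lift}.

Let $u$ be the coefficient of $T^{2s}$ in $R^{[2]}$ and $v$ the coefficient of $T^{6s}$ in $R^{[4]}$. By Lemma~\ref{lem:free}, $u(x)=D(x)^3$ and $v(x)=D(x)^7$ for free $x$. Hence $R^{[2]}+uC^2$ and $R^{[4]}+vC^6$ specialize to zero at every free $x$. These polynomials are homogeneous of degrees $k-2$ and $k-4$, so Lemma~\ref{lem:lift} applies to each of their coefficients with respect to $T$.
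\end{proof}

These identities hold for all $x$, and we now use them on a line which meets $\cB$.

\begin{proposition}\label{prop:szero}
We have $s=0$.
\end{proposition}

\begin{proof}
Fix $b\in\cB$. There are $q+1$ lines through $b$ and only $k-2$ other points in $\cB$. So some $x$ represents a line which meets $\cB$ only in $b$. By Proposition~\ref{prop:normal}(a), for $i\ne j$ we have $L_i(x)=L_j(x)$ exactly when the secant $P_iP_j$ contains $b$. These secants partition $\cK$ into pairs. Hence
$$R_x=A^2,$$
where $A\in\F_q[T]$ has degree $k/2$ and has $k/2$ distinct roots in $\F_q$. In particular $A'\neq0$.

By Proposition~\ref{prop:global} and \eqref{eq:hasse}, $(A')^2=u(x)C_x^2$ and $(A^{[2]})^2=v(x)C_x^6$. Taking square roots, we find $\alpha\in\F_q^*$ and $\beta\in\F_q$ with
\begin{equation}\label{eq:A}
A'=\alpha C_x,\qquad A^{[2]}=\beta(A')^3.
\end{equation}
The first equation also shows that $C_x'=0$.

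Squaring \eqref{eq:division} gives
$$\Gamma_x^2+T=T^q+T+A^4C_x^2.$$
The right side is divisible by $A$, and the left side has degree at most $k$ by Proposition~\ref{prop:global}. So both sides equal $A\rho$ for some $\rho\in\F_q[T]$ with $\deg\rho\le k/2$. The derivative of the right side is $1$, and its second Hasse derivative is $((A^2C_x)')^2=0$. Therefore
\begin{align}
A'\rho+A\rho'&=1,\label{eq:first}\\
A^{[2]}\rho+A'\rho'+A\rho^{[2]}&=0.\label{eq:second}
\end{align}
By \eqref{eq:first}, $A'\rho\equiv1\pmod A$. Substituting \eqref{eq:A} into \eqref{eq:second} then gives $\beta(A')^2+A'\rho'\equiv0\pmod A$, so $\rho'\equiv\beta A'\pmod A$. Both sides have degree less than $\deg A$, so $\rho'=\beta A'$. Now \eqref{eq:first} becomes
$$A'(\rho+\beta A)=1.$$
Thus $A'$ is constant, and $s=\deg C_x=\deg A'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:szero} we have $k=q/2$, $C=1$ and $\Gamma=T^{q/2}+R$. Write $R=\sum_{j=0}^kr_jT^j$ with $r_j\in\F_q[X]$. For free $x$, Lemma~\ref{lem:free} gives
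$$R_x=D(x)\,(T^q+R_x^2+T).$$
Comparing coefficients, $r_j(x)=0$ for odd $j>1$, and $r_{2j}(x)=D(x)r_j(x)^2$ for $2\le 2j\le k$. So if $j\geq1$ is not a power of $2$, then $r_j$ vanishes at every free $x$. By Lemma~\ref{lem:lift} it is zero.

Thus $R$ is the sum of $r_0$ and an additive polynomial in $T$. For all $i,j,l$ it follows that
$$R(L_i+L_j+L_l)=R(L_i)+R(L_j)+R(L_l)=0.$$
The only roots of $R$ in the domain $\F_q[X]$ are $L_1,\ldots,L_k$. So $\{P_1,\ldots,P_k\}$ is closed under sums of three elements, which means that it is a coset of an additive subgroup of $\F_q^3$.

Finally, suppose that $\cB\subset\ell$ and $\ell\cap\cK=\varnothing$. Choose coordinates so that $\ell$ consists of the points whose last coordinate is $0$. By Proposition~\ref{prop:normal}(a), all the vectors $P_i$ have the same last coordinate. It is nonzero, so after a common rescaling it is $1$. Then $\cK$ is a coset of a group of translations of $\PG(2,q)\setminus\ell$.
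\end{proof}

\begin{remark}\label{rem:cubic}
Let $q\geq16$ and let $\cK$ be the second arc of Example~\ref{ex:additive}. We check that it is not a translation arc. Its points $(1,t,t^3)$ lie on the cuspidal cubic $p_1^3=p_0^2p_2$. In a translation arc, any three points $P,P',P''$ can be completed to a parallelogram in the arc. The three diagonal points of a parallelogram lie on the line at infinity $\ell$.

Suppose $\cK$ is a translation arc, and let $\ell$ be represented by $x=(x_0,x_1,x_2)$. Put $f(t)=x_0+x_1t+x_2t^3$, which is nonzero at the parameters of $\cK$. The vectors $(1,t,t^3)/f(t)$ form a coset of order at least $8$, so the products of any two coordinates sum to zero over each sub-coset of order $8$. On such a sub-coset, with parameters $t_1,\ldots,t_8$, this says
$$\sum_i t_i^j/f(t_i)^2=0\qquad (j=0,1,2,3,4,6).$$
Four of the points form a parallelogram with parameter polynomial $g$, and the other four form one with parameter polynomial $g^*$. The relations $\sum t_i^j/f(t_i)=0$ for $j=0,1,3$ on the first show that $1/f(t_i)$ is proportional to $(t_i+e)/g'(t_i)$, where $e$ is the sum of the roots of $g$. So $(t+e)f(t)+cg'(t)=x_2g(t)$ for some $c\neq0$.

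If $x_2=0$, then the derivative of this identity gives $f(t)=x_1(t+e)$, so all parallelograms have the same $e$. If $x_2\neq0$, the derivative gives $x_2g'=f+(t+e)f'$. In the first case, the map from the coset to the parameters has constant second differences $e$, and adding the three parallelograms formed by three parallel secants gives $e=0$. In the second case we scale $x_2$ to $1$. Then $g'=et^2+x_0+ex_1$, and
$$g=t^4+x_1t^2+x_0t+ef(t)+c(et^2+x_0+ex_1).$$
The two parallelograms cover the sub-coset, so the displayed power sums show that $\prod_i(t+t_i)=gg^*$ has derivative $f^2$ times a nonzero polynomial of degree at most $2$. That derivative is a square of degree at most $6$, so it is a constant multiple of $f^2$. Thus the power sum for $j=5$ vanishes too, and $e+e^*=\sum_it_i\neq0$, where $e^*$ is the sum of the roots of $g^*$. For $q\geq32$ there is a sub-coset of order $16$, and we argue differently: the translations preserve the $q/2\geq 16$ points of $\cK$, hence by B\'ezout's theorem they preserve the cubic. They therefore fix its cusp and its unique flex, so they act on it by maps $t\mapsto\lambda t$. These have odd order, a contradiction. For $q=16$ the sub-coset is all of $\cK$ and $\sum_it_i=0$, again a contradiction.

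It remains to treat $x_2=0$ and $e=0$. Then $f$ is a multiple of $t$, and $\sum t_i=\sum 1/t_i=0$ on each parallelogram. So $g$ is a square, which is impossible since its roots are distinct.
\qed\end{remark}

\subsection{Further questions}

For $q=64$, Theorem~\ref{thm:shift} leaves the sizes $22,24,28,32$ between $q/4$ and $q$. The first and last occur, and Theorem~\ref{thm:main} excludes $28$. The size $24$ is the first case of the following question.

\begin{question}\label{q:range}
Is there a generalized hyperfocused $k$-arc in $\PG(2,q)$ with $(q+4)/3<k\le3q/8$?
\end{question}

\begin{question}
Is every generalized hyperfocused arc with $q/4$ points additive?
\end{question}

\section{An application to internal nuclei}

In this section $\cS$ is a set of $q+2$ points in $\PG(2,q)$. We let $\cK$ be its set of internal nuclei, $k=|\cK|$, and $\cN=\cS\setminus\cK$. No three points of $\cK$ are collinear, and $\cS$ is a hyperoval exactly when $\cK=\cS$.

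Start with a translation arc of size $q/2$ with respect to a line $\ell$, and adjoin the $q/2+2$ points of $\ell$ which lie on none of its secants. We say that the resulting set has \emph{translation type}. Each point of the arc is an internal nucleus and no point of $\ell$ is, so such a set has $k=q/2$.

\begin{theorem}\label{thm:nuclei}
Suppose that $\cS$ is not a hyperoval, and put $s=q/2-k$. Then $s\geq0$. If $8s^2+2s\le q$, and in particular if $s\le\sqrt q/4$, then $s=0$ and $\cS$ has translation type.
\end{theorem}

The inequality $s\geq0$ is the theorem of \cite{BK}, which our argument recovers. We prove Theorem~\ref{thm:nuclei} at the end of \S\ref{ss:remaining}.

\subsection{A divisibility criterion}

For a triple $U=(U_0,U_1,U_2)$ of polynomials, write $U^{(n)}=(U_0^n,U_1^n,U_2^n)$. We say that a form divides $U$ if it divides each entry. Using the cross product, put
$$\Phi=\prod_{P\in\cS}L_P,\qquad \omega=X\times X^{(q)}.$$

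\begin{proposition}\label{prop:criterion}
Suppose $k\geq1$. After multiplying $\Phi$ by a nonzero constant, there is a triple $U$ of forms of degree $q/2$ such that
$$\nabla\Phi+\omega=X\times U^{(2)},$$
and the following hold for each $P\in\cS$.
\begin{enumerate}
\item[(a)] Modulo $L_P$, the vector $X\times U^{(2)}$ is a polynomial multiple of $P$.
\item[(b)] The point $P$ is an internal nucleus if and only if $L_P$ divides $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under a linear change of coordinates over $\F_q$, the vectors $P$ and $\nabla\Phi$ transform in the same way, and so does $\omega$ up to a nonzero constant. If $P=(1,0,0)$, then
$$\omega\equiv(X_1X_2^q+X_2X_1^q,\,0,\,0)\pmod{X_0}.$$
So for every $P$ we have $\omega\equiv\Delta_PP\pmod{L_P}$, where $\Delta_P$ is a product of representatives of all $q+1$ classes of nonzero linear forms in $\F_q[X]/(L_P)$. For $P\in\cS$ we also have $\nabla\Phi\equiv(\Phi/L_P)P\pmod{L_P}$.

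Now $P$ is an internal nucleus exactly when the $q+1$ factors of $\Phi/L_P$ are pairwise nonproportional modulo $L_P$. Hence $P\in\cK$ if and only if
\begin{equation}\label{eq:cP}
\nabla\Phi\equiv c_P\,\omega\pmod{L_P}\quad\text{for some }c_P\in\F_q^*.
\end{equation}

The constant $c_P$ is the same for all $P\in\cK$. To see this, take two internal nuclei to be $P=(1,0,0)$ and $Q=(0,1,0)$, and write $\Phi=X_0X_1E$. Then \eqref{eq:cP} says
\begin{align*}
X_1E&\equiv c_P(X_1X_2^q+X_2X_1^q)\pmod{X_0},\\
X_0E&\equiv c_Q(X_0X_2^q+X_2X_0^q)\pmod{X_1},
\end{align*}
so $c_P=E(0,0,1)=c_Q$. We scale $\Phi$ so that this common value is $1$.

The degree of $\Phi$ is even, so each of its monomials has either no odd exponent or exactly two. Every element of $\F_q$ is a square, so we can write
$$\Phi=B^2+X_1X_2B_0^2+X_2X_0B_1^2+X_0X_1B_2^2$$
with forms $B_0,B_1,B_2$ of degree $q/2$. Then $\nabla\Phi=X\times(B_0^2,B_1^2,B_2^2)$. Setting $U_i=B_i+X_i^{q/2}$ gives the stated identity, and (a) follows from the first paragraph.

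By \eqref{eq:cP}, $P\in\cK$ if and only if $X\times U^{(2)}\equiv0\pmod{L_P}$. This certainly holds if $L_P$ divides $U$. Conversely, suppose that it holds. After renumbering we may identify $\F_q[X]/(L_P)$ with $\F_q[X_1,X_2]$. In this ring $X_1U_2^2=X_2U_1^2$. Every monomial on the left has odd degree in $X_1$ and every monomial on the right has even degree in $X_1$, so $U_1=U_2=0$ there. Then $X_1U_0^2=X_0U_1^2$ gives $U_0=0$ there too. This proves (b).
\end{proof}

\subsection{The points which are not nuclei}\label{ss:remaining}

\begin{proposition}\label{prop:fewlines}
Suppose that $k\geq1$ and that $\cS$ is not a hyperoval. Then $s=q/2-k\geq0$, and at most $4s^2+2s+1$ lines contain two or more points of $\cN$.
\end{proposition}

\begin{proof}
Since $\cN\neq\varnothing$, Proposition~\ref{prop:criterion}(b) shows that $U\neq0$. Write $U=gW$, where $g$ is a form and the entries of $W$ are forms of degree $e$ with no common factor. By the same result, $L_P$ divides $g$ for all $P\in\cK$ and for no $P\in\cN$. Hence $0\le e\le q/2-k=s$.

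Let $Z$ be the zero set of $X\times W^{(2)}$ in the projective plane over $\overline{\F}_q$. We claim that $Z$ is finite. Otherwise it contains an irreducible curve $Y$. The entries of $W$ do not all vanish on $Y$, so
$$(X_0:X_1:X_2)=(W_0^2:W_1^2:W_2^2)$$
at the generic point of $Y$. The function field of $Y$ is generated by ratios of the $X_i$, so every element of it would be a square. This is impossible, since a local parameter at a smooth point is not a square.

By the Euler sequence, $Z$ is the zero set of the section of $T_{\mathbb P^2}(2e-1)$ defined by $W^{(2)}$. As it is finite,
$$|Z|\le c_2\bigl(T_{\mathbb P^2}(2e-1)\bigr)=4e^2+2e+1\le4s^2+2s+1.$$

Finally, let $P\in\cN$. Proposition~\ref{prop:criterion}(a) gives $g^2\,P\times(X\times W^{(2)})\equiv0\pmod{L_P}$, and we may cancel $g^2$ because $L_P$ does not divide $g$. So if $x$ represents the line through two distinct points $P,Q\in\cN$, then $x\times W^{(2)}(x)$ is a multiple of both $P$ and $Q$. It is therefore zero, and $x\in Z$.
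\end{proof}

We will use the theorem of de Bruijn and Erd\H{o}s \cite{dBE}: $n$ points of a projective plane which are not all collinear span at least $n$ lines.

\begin{proof}[Proof of Theorem~\ref{thm:nuclei}]
If $k=0$, then $s=q/2$ and $8s^2+2s>q$, so there is nothing to prove. If $k\geq1$, then $s\geq0$ by Proposition~\ref{prop:fewlines}. Assume that $8s^2+2s\le q$.

The set $\cN$ has $q/2+s+2$ points. If they were not collinear, Proposition~\ref{prop:fewlines} and the de Bruijn--Erd\H{o}s theorem would give
$$q/2+s+2\le4s^2+2s+1,$$
that is, $q+2\le8s^2+2s$. So $\cN$ lies on a line $\ell$. Since $|\cN|\geq3$, this line contains no internal nucleus.

We have $s<q/8$: this is clear for $s=0$, and for $s\geq1$ it follows from $8s\le8s^2<q$. Hence $3q/8<k\le q/2$, and in particular $k\geq2$.

A secant of $\cK$ contains no third point of $\cS$, so it meets $\ell$ in the set $\cB=\ell\setminus\cN$. This set has $(q+1)-(q+2-k)=k-1$ points. Thus $\cK$ is a hyperfocused arc with blocking set $\cB$. By Theorem~\ref{thm:main}, $k=q/2$ and $\cK$ is a translation arc with respect to $\ell$. Every point of $\cB$ lies on a secant, so $\cN$ is exactly the set of points of $\ell$ lying on none. Therefore $\cS$ has translation type.
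\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
A.~Bichara and G.~Korchm\'aros.
\newblock Note on $(q+2)$-sets in a Galois plane of order $q$.
\newblock {\em Ann. Discrete Math.}, 14:117--121, 1982.

\bibitem{BMM}
A.~Blokhuis, G.~Marino and F.~Mazzocca.
\newblock Generalized hyperfocused arcs in $\PG(2,p)$.
\newblock {\em J. Combin. Des.}, 22:506--513, 2014.

\bibitem{dBE}
N.~G. de~Bruijn and P.~Erd\H{o}s.
\newblock On a combinatorial problem.
\newblock {\em Indag. Math.}, 10:421--423, 1948.

\bibitem{CH}
W.~E. Cherowitzo and L.~D. Holder.
\newblock Hyperfocused arcs.
\newblock {\em Bull. Belg. Math. Soc. Simon Stevin}, 12:685--696, 2005.

\bibitem{DHW}
P.~DeOrsey, S.~G. Hartke and J.~Williford.
\newblock A classification of hyperfocused 12-arcs.
\newblock {\em Graphs Combin.}, 38, 2022.

\bibitem{DK}
D.~A. Drake and K.~Keating.
\newblock Ovals and hyperovals in Desarguesian nets.
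\newblock {\em Des. Codes Cryptogr.}, 31:195--212, 2004.

\bibitem{FPP}
G.~Faina, C.~Parrettini and F.~Pasticci.
\newblock Hyperfocused arcs in $\PG(2,32)$.
\newblock Preprint, 2008.

\bibitem{GW}
A.~G\'acs and Zs.~Weiner.
\newblock On $(q+t,t)$-arcs of type $(0,2,t)$.
\newblock {\em Des. Codes Cryptogr.}, 29:131--139, 2003.

\bibitem{GM}
M.~Giulietti and E.~Montanucci.
\newblock On hyperfocused arcs in $\PG(2,q)$.
\newblock {\em Discrete Math.}, 306:3307--3314, 2006.

\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane.
\newblock {\em The theory of error-correcting codes}.
\newblock North-Holland, Amsterdam, 1977.

\bibitem{Redei}
L.~R\'edei.
\newblock {\em Lacunary polynomials over finite fields}.
\newblock North-Holland, Amsterdam, 1973.

\bibitem{Segre}
B.~Segre.
\newblock Ovals in a finite projective plane.
\newblock {\em Canad. J. Math.}, 7:414--416, 1955.

\bibitem{Simmons}
G.~J. Simmons.
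\newblock Sharply focused sets of lines on a conic in $\PG(2,q)$.
\newblock {\em Congr. Numer.}, 73:181--204, 1990.

\end{thebibliography}

\end{document}
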